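\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmi}{Theorem I}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\eps}{\epsilon}
\renewcommand{\H}{\mathcal{H}}

\title[Optimal shapes for fractional eigenvalues]{Regularity of optimal shapes for the eigenvalues of the fractional Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider sets which minimize
\[
\lambda_k(\Omega)+|\Omega|,
\]
where $\lambda_k$ is the $k$-th Dirichlet eigenvalue of $(-\Delta)^s$ in $\R^n$, $n\geq 2$ and $0<s<1$. No assumption is made on the multiplicity of $\lambda_k$. We prove that every minimizer is open, and that its free boundary is of class $C^{1,\alpha}$ outside a closed set of dimension at most $n-3$. In the plane there are no singular points.
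\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the free boundary that appears when an eigenvalue of the fractional Laplacian is minimized among sets. Let $n\geq2$ and $0<s<1$. For a measurable set $\Omega\subset\R^n$ of finite measure, let $H_0(\Omega)$ consist of the functions in $H^s(\R^n)$ that vanish almost everywhere outside $\Omega$. Let $\lambda_1(\Omega)\leq\lambda_2(\Omega)\leq\cdots$ be the eigenvalues of $(-\Delta)^s$ on this space. Given an open set $D\subset\R^n$, we study the problem
\begin{equation}\label{E: problem}
\min\{\lambda_k(\Omega)+|\Omega| \ : \ \Omega\subset D\}.
\end{equation}
If $D$ is bounded a minimizer exists. It is the set where the weak limits of the first $k$ eigenfunctions of a minimizing sequence do not all vanish.

Tortone \cite{T} proved partial regularity of the free boundary when $\lambda_k$ is replaced by $\lambda_1+\dots+\lambda_k$. In that case the vector of eigenfunctions almost minimizes an energy, and its first component is positive. The functional in \eqref{E: problem} was studied by Zahl \cite{Z}, who obtained existence and H\"older regularity results. Under the additional hypothesis that $\lambda_k(\Omega)$ is simple, he proved nondegeneracy, density estimates and regularity of the free boundary. A simple eigenvalue is governed by a single eigenfunction, which solves a two phase problem of the type considered in \cite{A}. A multiple eigenvalue is a maximum over an eigenspace. There is then no energy which the eigenfunctions are known to minimize, and to our knowledge the regularity of $\partial\Omega$ has remained open. This paper removes the hypothesis of simplicity.

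\subsection*{Motivation and Applications}
For the Laplacian, \eqref{E: problem} is a central problem of spectral shape optimization. Existence was proven in \cite{B,MP}, and the existence of a Lipschitz eigenfunction in \cite{BMPV}. Multiplicity is the main obstacle there too, and it is expected to be the typical situation. Nondegenerate functionals were treated in \cite{MTV,KL1}. For functionals such as $\lambda_k$, Kriventsov and Lin \cite{KL2} proved the regularity of the reduced boundary, but their result leaves room for cusps at which $\Omega$ has density one. We show that no such points exist when $s<1$.

We will use very little about the functional. Call a measurable set $\Omega\subset D$ with $|\Omega|<\infty$ and $\lambda_k(\Omega)<\infty$ \emph{optimal} if there is a constant $L$ such that, for all measurable $\tilde\Omega\subset D$ and all $\eps\in[0,1]$,
\begin{equation}\label{E: optimal}
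\lambda_j(\tilde\Omega)\leq\lambda_j(\Omega)+\eps\ \text{ for all } j\leq k
\quad\Longrightarrow\quad |\tilde\Omega|\geq|\Omega|-L\eps .
\end{equation}
Minimizers of \eqref{E: problem} are optimal. So are minimizers of $F(\lambda_1,\dots,\lambda_k)+|\Omega|$ for any locally Lipschitz $F$ that is nondecreasing in each variable. By scaling, so are minimizers of $\lambda_k$ among subsets of $\R^n$ of given measure. In $\R^n$ a minimizing sequence may split into pieces which drift apart \cite{BP}. If one allows for this by minimizing over several copies of $\R^n$, then each piece of a minimizer is optimal, possibly with a smaller $k$.

\subsection*{Main Results}
Let $n^*=n^*(s)$ be the lowest dimension in which the thin one phase problem of \cite{CRS} has a singular minimizing cone. It is known that $n^*\geq3$ \cite{EKPSS}.

\begin{thmi}
Let $n\geq2$, $0<s<1$, $k\geq1$, and let $\Omega\subset D$ be optimal. After a modification on a null set, $\Omega$ is bounded and open, and the following hold.
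\begin{enumerate}
\item Both $\Omega$ and its complement have positive lower density at the points of $\partial\Omega\cap D$, uniformly on compact subsets of $D$.
\item Every Dirichlet eigenfunction of $\Omega$ belongs to $C^{0,s}_{\rm loc}(D)$.
\item There are $\alpha=\alpha(n,s)>0$ and a relatively closed set $\Sigma\subset\partial\Omega\cap D$ such that $\Omega$ is a $C^{1,\alpha}$ domain near each point of $(\partial\Omega\cap D)\setminus\Sigma$. The Hausdorff dimension of $\Sigma$ is at most $n-n^*\leq n-3$, and $\Sigma=\emptyset$ if $n<n^*$. In particular $\Sigma=\emptyset$ when $n=2$.
\end{enumerate}
\end{thmi}

The starting point is an idea of Allen \cite{A}. He observed that a homogeneous solution which changes sign has degree strictly larger than $s$. Since a Bernoulli problem has growth $r^s$, only one sign can be seen near a free boundary point. We apply this principle to the difference $u-cw$, where $u$ is an eigenfunction and $w$ is the torsion function of $\Omega$. With $c$ chosen so that the two signs are balanced, the difference is too small to compete with the volume term. In a small ball all eigenfunctions are therefore multiples of the one positive function $w$, up to a negligible error, and the multiplicity no longer matters. In \cite{A} the principle is derived from a Weiss formula and the Courant--Fischer theorem. We have no homogeneous blow-ups at this stage, so we prove a version for arbitrary measurable sets (Theorem \ref{T: separation}). It is related to the boundary Harnack principle of \cite{BKK} and to the monotonicity formula with small exponent of \cite{TVZ}, but we need an exponent above $s$.

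It follows that no local change can lower both the energy of $w$ and the volume. This property does not exclude small holes in $\Omega$, and we remove them by a Morse index argument. We then show that $w$ almost minimizes a scalar one phase functional, and conclude with the results of \cite{AS,EKPSS}. The comparison of eigenfunctions with the torsion function goes back to \cite{B}, the reduction to a scalar problem to \cite{MTV}, and the compensation of volume by inner variations to \cite{AAC}.

\subsection*{Outline of Paper}
The paper is organized in the following way.

- Section \ref{S: torsion} collects known facts and proves that $w$ is nondegenerate.

- Section \ref{S: separation} contains the separation estimate in an arbitrary set.

- Section \ref{S: reduction} transfers the optimality of $\Omega$ to $w$ and to its blow-ups.

- Section \ref{S: density} shows that the complement of $\Omega$ has positive density.

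- Section \ref{S: regularity} gives the optimal growth and the almost minimality of $w$.

- Section \ref{S: boundary} completes the proof of Theorem I.

Two computational proofs are placed in the appendices.

\subsection*{Notation and Terminology}
Points of $\R^{n+1}$ are written $X=(x,y)$, and $\R^n$ is identified with the thin space $\{y=0\}$. We write $B_r(x)$ for the open ball in $\R^{n+1}$, and $B'=B\cap\{y=0\}$ for any ball $B$. Let $a=1-2s$ and $d\mu=d_s|y|^a\,dX$, with $d_s$ fixed below. The weighted Sobolev space is $H^1(a,B)$, and solutions of $\operatorname{div}(|y|^a\nabla v)=0$ are called $a$-harmonic. We set
\[
\langle u,v\rangle=\int\nabla u\cdot\nabla v\,d\mu,\quad
E(v,B)=\int_B|\nabla v|^2d\mu,\quad V(v,B)=|\{v\neq0\}\cap B'|,
\]
and $E(v)=\langle v,v\rangle$. Integrals written without a measure are integrals of traces over the thin space, and $\|u\|^2=\int u^2$. Functions are even in $y$ unless we say otherwise.

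Throughout, $\Omega$ is optimal, $u_1,\dots,u_k$ are orthonormal eigenfunctions for $\lambda_j=\lambda_j(\Omega)$, and $\E$ is their span. Constants $c,C$ may depend on $n,s,k,L,\Omega$. From Section \ref{S: reduction} on they also depend on a compact set $K\subset D$ containing the centers of the balls under consideration. The same goes for the meaning of ``small $r$''.

\section{The Torsion Function and Nondegeneracy}\label{S: torsion}

We identify $u\in H^s(\R^n)$ with its extension $P_y*u$, where
\[
P_y(x)=c\,|y|^{2s}(|x|^2+y^2)^{-(n+2s)/2}.
\]
The extension is $a$-harmonic off the thin space and has the least energy among functions with the same trace. We choose $d_s$ so that $E(u)$ is the quadratic form of $(-\Delta)^s$; see \cite{CS}. With $2^*=2n/(n-2s)$ we have $\|\phi\|^2_{L^{2^*}(\R^n)}\leq CE(\phi)$. Hence, if the trace of $\phi$ vanishes outside a set of measure $S$,
\begin{equation}\label{E: sobolev}
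\int\phi^2\leq CS^{2s/n}E(\phi),\qquad \int|\phi|\leq CS^{1/2+s/n}E(\phi)^{1/2}.
\end{equation}
We use the Harnack inequality and the local maximum principle for the weight $|y|^a$ \cite{FKS,HKM}, as well as the smoothness of even $a$-harmonic functions \cite{CSS}.

Let $B$ be a ball centered on the thin space. We call $v\in H^1(a,B)$ a \emph{solution in $B$ with right side $f$} if its trace vanishes a.e. outside $\Omega$, and $\langle v,\phi\rangle=\int f\phi$ for all $\phi\in H^1_0(a,B)$ whose trace vanishes a.e. outside $\Omega$. Testing with $\phi\min(v^\pm/\eps,1)$ shows that $\langle v^\pm,\phi\rangle\leq\|f\|_\infty\int\phi$ for \emph{all} $\phi\geq0$. We also have the Caccioppoli inequality
\begin{equation}\label{E: cacc}
E(v,B_r)\leq Cr^{n-2s}\Big(\sup_{B_{2r}}|v|+r^{2s}\|f\|_\infty\Big)^2 .
\end{equation}

The torsion function $w\in H_0(\Omega)$ is the solution with right side $1$. Since $|\Omega|<\infty$, Moser iteration shows that $w$ and the eigenfunctions are bounded. By comparison, $w\geq 0$ and $|u_j|\leq Cw$. Thus $\{w>0\}$ has the same first $k$ eigenvalues as $\Omega$, and \eqref{E: optimal} gives $\Omega=\{w(\cdot,0)>0\}$ a.e. We measure the size of $w$ by
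\[
m(x,r)=w(x,r)+r^{2s},\qquad b(x,r)=r^{-s}m(x,r).
\]

\begin{lemma}\label{L: size}
Let $|x-x'|\leq r\leq R$ and $0<\theta<1$. Then
\begin{gather}
\sup_{B_r(x)}w\leq Cm(x,r),\qquad E(w,B_r(x))\leq Cr^{n-2s}m(x,r)^2,\label{E: size}\\
m(x',r)\leq Cm(x,r),\qquad c\,m(x,r)\leq m(x,R)\leq(R/r)^{2s}m(x,r),\label{E: doubling}\\
b(x,\theta r)\leq C\big(\theta^s+\theta^{-n-s}r^{-n}|\Omega\cap B_r'(x)|\big)\,b(x,r).\label{E: decay}
\end{gather}
\end{lemma}

\begin{proof}
The function $-y^a\partial_yw$ is a multiple of the convolution of $(-\Delta)^sw$ with the Poisson kernel of order $1-s$. Since $(-\Delta)^sw\leq1$ in $\R^n$, the function $w+Cy^{2s}$ is nondecreasing in $y>0$. The formula for $P_y$ shows that $y^{-2s}w$ is nonincreasing in $y$, and that $w(x',r)\leq Cw(x,r)$. These facts and \eqref{E: cacc} give \eqref{E: size} and \eqref{E: doubling}. For \eqref{E: decay}, split the Poisson integral for $w(x,\theta r)$. Use $P_{\theta r}\leq C(\theta r)^{-n}$ in $B_r'$ and $P_{\theta r}\leq C\theta^{2s}P_r$ outside.
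\end{proof}

Optimality will always be used through the next lemma.

\begin{lemma}\label{L: compare}
Let $\tilde\Omega\subset D$ and $0\leq\eps\leq1/2$. Let $u\mapsto\tilde u$ be a linear map from $\E$ to functions of finite energy whose traces lie in $H_0(\tilde\Omega)$. Suppose that whenever $\|u\|=1$ we have $\|\tilde u\|^2\geq1/2$ and
\[
E(\tilde u)-E(u)+\lambda_k\big(1-\|\tilde u\|^2\big)^+\leq\eps .
\]
Then $|\tilde\Omega|\geq|\Omega|-2L\eps$.
\end{lemma}

\begin{proof}
If $u$ is a unit vector in the span of $u_1,\dots,u_j$, then $E(\tilde u)-\lambda_j\|\tilde u\|^2\leq\eps$. The min-max principle gives $\lambda_j(\tilde\Omega)\leq\lambda_j+2\eps$.
\end{proof}

\begin{theorem}[Nondegeneracy]\label{T: nondegeneracy}
If $r$ is small and $|\Omega\cap B'_r(x)|>0$, then $b(x,r)\geq c$. Moreover $\Omega$ is bounded, up to a null set.
\end{theorem}

\begin{proof}
Take $\tilde u=\zeta u$, where $\zeta$ vanishes in $B_r(x)$ and equals one outside $B_{2r}(x)$. By $|u|\leq Cw$, \eqref{E: cacc} and Lemma \ref{L: compare},
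\[
|\Omega\cap B_r'(x)|\leq Cb(x,r)^2r^n
\]
for all $x$ and all small $r$. Together with \eqref{E: decay}, this yields $\theta$ and $c_0$ such that $b(x,r)\leq c_0$ implies $b(x,\theta r)\leq b(x,r)/2$. By iteration, $\Omega$ then has density zero at $x$. If $b(x,r)\leq c$ with $c$ small, this applies at every point of $B_r'(x)$, and so $|\Omega\cap B_r'(x)|=0$. Finally, for a fixed small $r$ we have $w(x,r)\geq cr^s-r^{2s}>0$ on the essential support of $\Omega$, while $w(x,r)\to0$ as $|x|\to\infty$.
\end{proof}

\section{Separation of the Phases in an Arbitrary Set}\label{S: separation}

In the next three statements $\Omega$ may be any measurable set, and the constants depend only on $n$ and $s$.

\begin{theorem}\label{T: separation}
There are $\gamma\in(s,\min\{1,2s\})$ and $C$ with the following property. If $v$ is a solution in $B_1$ with right side $f$, $|v|\leq1$ and $|f|\leq1$, then
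\[
\sup_{B_r}v^+\cdot\sup_{B_r}v^-\leq Cr^{2\gamma}\qquad\text{for }0<r<1 .
\]
\end{theorem}

We need two lemmas. The first treats the case $f=0$, and is proven in Appendix \ref{A: twopoint}.

\begin{lemma}\label{L: twopoint}
There is $\gamma_0\in(s,\min\{1,2s\})$ such that every bounded solution in $B_1$ with right side $0$ satisfies, for $r\leq1/2$,
\[
\sup_{B_r}v^+\cdot\sup_{B_r}v^-\leq Cr^{2\gamma_0}\sup_{B_1}v^+\cdot\sup_{B_1}v^- .
\]
\end{lemma}

The second uses a barrier familiar from the thin obstacle problem \cite{CSS}.

\begin{lemma}\label{L: positive}
Let $v\geq-1$ be a solution in $B_1$ with right side $|f|\leq1$. Then either $\sup_{B_{1/2}}v\leq C$, or $v\geq0$ in $B_{1/4}$.
\end{lemma}

\begin{proof}
Let $M=v(0,1/2)+1$. The function $v+1$ is nonnegative and $a$-harmonic off the thin space. Harnack chains and the Hopf lemma give
\[
cM|y|^{2s}\leq v+1\leq CM|y|^{-N}\quad\text{in }B_{3/4}
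\]
for some $N$. The local maximum principle for $v^+$, with a small exponent of integrability, then gives $\sup_{B_{1/2}}v\leq C(M+1)$. So we may suppose that $M$ is large. For $x_0\in B'_{1/4}$ put
\[
\beta=\tfrac12cM|y|^{2s}-4\Big(|x-x_0|^2-\frac{n}{1+a}y^2\Big).
\]
Then $\beta\leq v$ on $\partial B_{1/2}(x_0)$, $\beta\leq0$ on the thin space, and $\langle\beta,\phi\rangle\leq-\int\phi$ for $\phi\geq0$. The function $(\beta-v)^+$ is an admissible test function in $B_{1/2}(x_0)$, and it follows that $v\geq\beta$. In particular $v(x_0,y)\geq0$ for $|y|<1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: separation}]
Fix $\gamma\in(s,\gamma_0)$, and let $\theta\leq1/4$ be chosen below. Let $p_j,q_j$ be the suprema of $v^+,v^-$ in $B_{\theta^j}$, and put $R=\theta^j$. Let $v_0$ be the solution in $B_R$ with right side $0$ and the boundary values of $v$. Then $-q_j\leq v_0\leq p_j$. Comparison with a multiple of $R^{2s}-|y|^{2s}$ gives $|v-v_0|\leq C_1R^{2s}$, with $C_1\geq1$.

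If both $p_{j+1}$ and $q_{j+1}$ exceed $2C_1R^{2s}$, then Lemma \ref{L: twopoint} gives
\[
p_{j+1}q_{j+1}\leq4C\theta^{2\gamma_0}p_jq_j\leq\theta^{2\gamma}p_jq_j,
\]
provided $\theta$ is small. Otherwise we may assume $q_{j+1}\leq2C_1R^{2s}$. By Lemma \ref{L: positive} in $B_{\theta R}$, either $q_{j+2}=0$ or $p_{j+2}\leq CR^{2s}$. In both cases $p_{j+2}q_{j+2}\leq CR^{4s}$.

Thus $\pi_j=\theta^{-2\gamma j}p_jq_j$ satisfies, for each $j$, either $\pi_{j+1}\leq\pi_j$ or $\pi_{j+2}\leq C$. Since always $\pi_{j+1}\leq\theta^{-2\gamma}\pi_j$, the sequence is bounded.
\end{proof}

We return to the optimal set, and put
\[
\sigma=2(\gamma-s),\qquad\text{so that }0<\sigma<\gamma<2s .
\]

\begin{corollary}\label{C: rankone}
For each $x\in\R^n$ and each small $r$ there is a linear functional $\ell$ on $\E$ such that, if $\|u\|=1$ and $\varrho=u-\ell(u)w$, then
\[
|\ell(u)|\leq C,\qquad\sup_{B_{4r}(x)}|\varrho|\leq Cr^\gamma,\qquad E(\varrho,B_{2r}(x))\leq Cr^{n+\sigma}.
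\]
\end{corollary}

\begin{proof}
It is enough to define $\ell(u_j)$. The function $u_j-tw$ is nonnegative for $t=-C$ and nonpositive for $t=C$. For some intermediate $t=\ell(u_j)$ its positive and negative parts have the same supremum in $B_{4r}(x)$. Now apply Theorem \ref{T: separation} and \eqref{E: cacc}.
\end{proof}

\section{Reduction to a Single Function}\label{S: reduction}

The error in Corollary \ref{C: rankone} is of lower order than the volume of the ball. This lets us turn any competitor for $w$ into a competitor for all of the eigenfunctions at once.

\begin{proposition}\label{P: pareto}
There is $C_0$ such that the following holds for $B=B_r(x)$, with $x\in K$ and $r$ small. If $v-w\in H_0^1(a,B)$ and
\[
E(v,B)\leq E(w,B)-C_0r^nm(x,r)^2,
\]
then $V(v,B)\geq V(w,B)-Cr^{n+\sigma}$.
\end{proposition}

\begin{proof}
Extend $v$ by $w$, and let $\tilde\Omega=\{v(\cdot,0)\neq0\}$. Let $\zeta$ vanish in $B$ and equal one outside $B_{2r}(x)$. With $\ell=\ell(u)$ and $\varrho$ from Corollary \ref{C: rankone}, set $\tilde u=\ell v+\zeta\varrho$. Since $v=w$ wherever $\zeta\neq0$,
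\[
E(\tilde u)-E(u)=\ell^2\big(E(v)-E(w)\big)+2\ell\langle w,(\zeta-1)\varrho\rangle+E(\zeta\varrho)-E(\varrho).
\]
Let $\|u\|=1$. The equation for $w$ gives $\langle w,(\zeta-1)\varrho\rangle=\int(\zeta-1)\varrho=O(r^{n+\gamma})$. The last two terms contribute $O(r^{n+\sigma})$. Also
\[
1-\|\tilde u\|^2\leq\int_{B'_{2r}(x)}u^2\leq C\ell^2r^nm(x,r)^2+Cr^{n+2\gamma}.
\]
If $C_0$ is large, Lemma \ref{L: compare} applies with $\eps=Cr^{n+\sigma}$.
\end{proof}

We say that $B_r'(x)$ is \emph{$\delta$-mixed} if both $\Omega$ and its complement occupy at least $\delta r^n$ of its measure.

\begin{lemma}\label{L: blowup}
Let $B'_{r_i}(x_i)$ be $\delta$-mixed, with $x_i\in K$ and $r_i\to0$, and let
\[
w_i(X)=w(x_i+r_iX)/m(x_i,r_i).
\]
Along a subsequence, $w_i\to w_\infty$ strongly in $H^1(a,B_R)$ and $\chi_{\{w_i>0\}}\to\chi_{\{w_\infty>0\}}$ in $L^1(B_R')$, for every $R$. The limit is nonnegative and $a$-subharmonic, and $w_\infty(0,1)=1$. If $v-w_\infty\in H_0^1(a,B_R)$, then
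\begin{equation}\label{E: pareto}
E(v,B_R)<E(w_\infty,B_R)\quad\Longrightarrow\quad V(v,B_R)\geq V(w_\infty,B_R).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{L: size} we may assume that $w_i\to w_\infty$ weakly in $H^1_{\rm loc}$, strongly in $L^2_{\rm loc}(\mu)$, and locally uniformly off the thin space, and that the traces converge in $L^2_{\rm loc}$. By Theorem \ref{T: nondegeneracy}, $r_i^{2s}/m(x_i,r_i)\to0$. Hence $w_\infty$ is $a$-subharmonic, $w_\infty(0,1)=1$, and \eqref{E: size} and \eqref{E: doubling} hold for $w_\infty$ with $w_\infty(x,r)$ in place of $m(x,r)$. We may also assume that, weakly,
\[
\chi_{\{w_i>0\}}\to\chi,\qquad|\nabla w_i|^2d\mu\to|\nabla w_\infty|^2d\mu+\nu,\quad\nu\geq0 .
\]
The convergence of the traces gives $\chi=1$ a.e. on $\{w_\infty>0\}$.

Given $v$, extend it by $w_\infty$. Take $\zeta$ equal to one in $B_R$ and supported in $B_{R+\eps}$, and use $\zeta v+(1-\zeta)w_i$ in Proposition \ref{P: pareto}. Its energy density converges to $|\nabla v|^2d\mu+(1-\zeta)^2\nu$. Letting $i\to\infty$ and then $\eps\to0$, we obtain
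\begin{equation}\label{E: relaxed}
E(v,B_R)<E(w_\infty,B_R)+\nu(B_R)\quad\Longrightarrow\quad V(v,B_R)\geq\int_{B_R'}\chi .
\end{equation}

The balls are mixed, so the zero set of $w_\infty$ has a density point $z\in B_1'$. Let $h$ be the $a$-harmonic replacement of $w_\infty$ in $B_\rho(z)$. Then $h\geq w_\infty$, and so $h\geq cw_\infty(z,\rho)$ in $B_{\rho/2}(z)$ by the Harnack inequality. For small $\rho$, \eqref{E: sobolev} gives
\begin{equation}\label{E: fill}
E(w_\infty,B_\rho(z))-E(h,B_\rho(z))=E(h-w_\infty)\geq c\rho^{n-2s}w_\infty(z,\rho)^2>0 .
\end{equation}
Using $h$ in \eqref{E: relaxed} and letting $\rho\to0$, we find $\chi=\chi_{\{w_\infty>0\}}$. The characteristic functions therefore converge in $L^1$, and $\{w_\infty>0\}$ also has a density point in $B_1'$. Cutting off $w_\infty$ in a small ball around that point lowers $V$. The cost in energy is arbitrarily small, because $n>2s$. Hence $\nu=0$ by \eqref{E: relaxed}, and the lemma follows.
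\end{proof}

We next introduce inner variations. By a \emph{field} we mean $\xi=(\xi',y\xi'')$, where $\xi'$ and $\xi''$ are smooth, compactly supported and even in $y$. If $\sup|D\xi|$ is small we put $v^\xi=v\circ(\mathrm{id}+\xi)^{-1}$. A change of variables gives
\begin{equation}\label{E: inner}
E(v^\xi)=\int G(D\xi,\xi'')\nabla v\cdot\nabla v\,d\mu,\qquad
\int F(v^\xi)=\int F(v)\det(I+D_x\xi'),
\end{equation}
where $G$ is a fixed smooth matrix function with $G(0,0)=I$. The second formula is used for $F(v)=v^2$ and $F(v)=\chi_{\{v\neq0\}}$. We denote by $E'(v;\xi)$ and $V'(v;\xi)$ the parts of $E(v^\xi)$ and $V(v^\xi)$ that are linear in $\xi$.

We say that $\Lambda$ is an \emph{$M$-multiplier} for $B_r(x)$ if $M^{-1}\leq\Lambda/b(x,r)^2\leq M$ and there is a field $\xi$, supported in $B_r(x)$, with
\[
|D\xi|\leq M,\qquad V'(w;\xi)=r^n,\qquad E'(w;\xi)=-\Lambda r^n .
\]

\begin{lemma}\label{L: multiplier}
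For each $\delta>0$ there is $M$ such that $B_r(x)$ has an $M$-multiplier whenever $x\in K$, $r\leq 1/M$ and $B_r'(x)$ is $\delta$-mixed.
\end{lemma}

\begin{proof}
Otherwise take a sequence of balls for which the statement fails with $M=i$, and let $w_\infty$ be the limit from Lemma \ref{L: blowup}. Since $\chi_{\{w_\infty>0\}}$ is not constant in $B_1'$, there is a field $\xi$ supported in $B_1$ with $V'(w_\infty;\xi)=1$. By strong convergence, we reach a contradiction once we show that $E'(w_\infty;\xi)<0$.

Suppose that $E'(w_\infty;\xi)\geq0$. Let $h$ be as in \eqref{E: fill}, extended by $w_\infty$, and let $v=h^{-t\xi}$ with $t=2|B'_\rho|$. For small $\rho$ we have $V(v,B_1)<V(w_\infty,B_1)$. Put $T=\rho^{n-2s}w_\infty(z,\rho)^2$, so that $T\geq c\rho^{n+2s}$. By \eqref{E: size}, $|E'(h;\xi)-E'(w_\infty;\xi)|\leq CT$. Therefore
\[
E(v,B_1)-E(w_\infty,B_1)\leq-cT+CtT+Ct^2 .
\]
This is negative for small $\rho$, because $2n>n+2s$. This contradicts \eqref{E: pareto}.
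\end{proof}

\begin{lemma}\label{L: unique}
Any two $M$-multipliers $\Lambda_1,\Lambda_2$ for a small ball $B_r(x)$, $x\in K$, satisfy
\[
|\Lambda_1-\Lambda_2|\leq C_M\,r^{\sigma/2}\,b(x,r)^2.
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\xi_2$ be the corresponding fields and $b=b(x,r)$. Suppose that $\Delta=(\Lambda_1-\Lambda_2)/b^2>0$. Consider $w^\xi$ with
\[
\xi=t\Big(\xi_1-\frac{\Lambda_1+\Lambda_2}{2\Lambda_2}\xi_2\Big).
\]
By \eqref{E: inner} and \eqref{E: size}, the energy changes by at most $(-t\Delta/2+C_Mt^2)b^2r^n$. The volume changes by at most $(-t\Delta/(2M)+C_Mt^2)r^n$. Take $t$ to be a small multiple of $\Delta$. Proposition \ref{P: pareto} gives $\Delta^2\leq C_M(r^{2s}+r^\sigma)$.
\end{proof}

\section{Density of the Complement}\label{S: density}

A small round hole in $\Omega$ is compatible with Proposition \ref{P: pareto}. Such a hole is unstable under dilation, however, and finitely many eigenvalues can stabilize only finitely many holes.

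\begin{theorem}\label{T: density}
There is $\delta_0>0$ such that, for $x\in K$ and small $r$,
\[
|B'_{r/2}(x)\setminus\Omega|>0\quad\Longrightarrow\quad|B'_r(x)\setminus\Omega|\geq\delta_0r^n .
\]
\end{theorem}

We first describe the blow-ups that would appear if this were false.

\begin{lemma}\label{L: hole}
There is $\delta=\delta(n,s)\in(0,2^{-n-1})$ with the following property. Let $w_\infty$ be a limit as in Lemma \ref{L: blowup}, and let $Z$ be its zero set in $\R^n$. If $|Z\cap B_2'(x)|\leq\delta|B_2'|$ for all $x$, then $0<|Z|<\infty$ and $0<E(w_\infty)<\infty$.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $n$ and $s$. Let $R\geq2$ and $g(R)=|Z\cap B_R'|$, so that $0<g(R)\leq C\delta R^n$. Let $h_R$ be the $a$-harmonic replacement of $w_\infty$ in $B_R$, and $M_R=h_R(0)$. Then $cM_R\leq h_R\leq CM_R$ in $B_{R/2}$. Put $\phi_R=(h_R-w_\infty)/M_R$, extended by zero.

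Define $\rho$ by $|B_\rho'|=2g(R)$. If $\delta$ is small then $\rho\leq R/4$. Let $\zeta$ vanish in $B_\rho$ and equal one outside $B_{2\rho}$. Then $V(\zeta h_R,B_R)<V(w_\infty,B_R)$, and \eqref{E: pareto} gives $E(w_\infty,B_R)\leq E(\zeta h_R,B_R)$. Subtracting $E(h_R,B_R)$, we get
\begin{equation}\label{E: capacity}
E(\phi_R)\leq M_R^{-2}\int|\nabla\zeta|^2h_R^2\,d\mu\leq Cg(R)^{1-2s/n}.
\end{equation}

Divide $\R^n$ into cubes of diameter one, and let $\bar\phi$ be the average of $\phi_R$ on each cube. The fractional Poincar\'e inequality gives $\|\phi_R-\bar\phi\|^2\leq CE(\phi_R)$. On $Z\cap B'_{R/2}$ we have $\phi_R\geq c$. The set $\{\bar\phi\geq c/2\}$ is a union of cubes. By the Sobolev inequality its measure is at most $CE(\phi_R)^{n/(n-2s)}\leq Cg(R)$, and $Z$ occupies at most a fraction $C\delta$ of it. Hence
\[
g(R/2)\leq C\delta g(R)+Cg(R)^{1-2s/n}\leq2^{-n-1}g(R)+C
\]
if $\delta$ is small. Since $g(R)\leq CR^n$, iteration shows that $g$ is bounded.

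By \eqref{E: capacity}, a sequence $\phi_R$ with $R\to\infty$ converges weakly to some $\phi$ of finite energy, with trace in $L^{2^*}$. Interior estimates give $h_R/M_R\to1$ locally in $C^1$. So $w_\infty/M_R\to1-\phi\not\equiv0$. Thus $w_\infty$ is a multiple of $1-\phi$ and has finite energy. It is not constant, because $|Z|>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: density}]
Suppose that the statement fails in balls $B'_{r_i}(x_i)$, with $r_i\to0$ and $r_i^{-n}|B'_{r_i}(x_i)\setminus\Omega|\to0$.

\emph{Step 1: choice of holes.} Call a thin ball \emph{thick} if the complement of $\Omega$ occupies at least the fraction $\delta$ of it, with $\delta$ from Lemma \ref{L: hole}. Thick balls contained in $B'_{r_i}(x_i)$ have radius at most $\eta_ir_i$, where $\eta_i\to0$. Start from a very small thick ball $B'_\rho(z)$ centered at a density point of $B'_{r_i/2}(x_i)\setminus\Omega$. If there is a thick ball $B'_{2\rho}(z')$ with $|z'-z|\leq\eta_i^{-1/2}\rho$, pass to it and repeat. The total displacement is at most $2\eta_i^{1/2}r_i$, so we remain inside $B'_{r_i}(x_i)$. The process therefore stops, at a ball $B'_{\rho_i}(z_i)$.

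These balls are uniformly mixed, since $B'_{\rho_i}(z_i)$ is thick and $B'_{2\rho_i}(z_i)$ is not. Let $w_i\to w_\infty$ be the corresponding blow-up. By construction, Lemma \ref{L: hole} applies to $w_\infty$.

\emph{Step 2: each hole is unstable.} Let $\kappa=(1+s-n)/2$ and $p(t)=t+\kappa t^2$. Dilation by $1+p(t)$ multiplies $E(w_\infty)$ by $(1+p)^{n-2s}$ and $|Z|$ by $(1+p)^n$. The coefficients of $t^2$ in these two factors are
\[
-\tfrac s2(n-2s)<0\qquad\text{and}\qquad\tfrac s2n>0 .
\]
Let $\xi^R(X)=\zeta(X/R)X$, where $\zeta$ is a radial cutoff supported in $B_1$ and equal to one near the origin. Both $E(w_\infty)$ and $|Z|$ are finite. So by \eqref{E: inner} and dominated convergence we can fix $R$ such that the variation $p(t)\xi^R$ gives both $E$ and $V$ a negative coefficient of $t^2$. By strong convergence the same is true for $w_i$, uniformly for large $i$.

Let $\xi_i$ be the field $\xi^R$ rescaled to $B^i=B_{R\rho_i}(z_i)$, so that $|D\xi_i|\leq C$. Let $Q_i[v]$ be the coefficient of $t^2$ in $E(v^{p(t)\xi_i})$, and $T_i=\rho_i^{n-2s}m(z_i,\rho_i)^2$. Then $Q_i$ is a quadratic form, and
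\[
|Q_i[v]|\leq CE(v,B^i),\qquad Q_i[w]\leq-cT_i,\qquad E(w,B^i)\leq CT_i .
\]
The coefficient of $t^2$ in the volume is at most $-c\rho_i^n$. Let $\ell_i$ be given by Corollary \ref{C: rankone} in $B^i$. For $u\in\E$ with $\|u\|=1$, put $Y_i=\ell_i(u)^2T_i+\rho_i^{n+\sigma}$. Writing $u=\ell_i(u)w+\varrho$ and using Young's inequality, we obtain
\begin{equation}\label{E: second}
Q_i[u]\leq-cY_i+C\rho_i^{n+\sigma},\qquad E(u,B^i)\leq CY_i,\qquad\int_{(B^i)'}u^2\leq C\rho_i^{2s}Y_i .
\end{equation}
Note that $Y_i\leq C\rho_i^{n-2s}\to0$ uniformly in $u$.

\emph{Step 3: combining the holes.} Let $N=k^2+k+2$ and let $\eps>0$ be small. Select $N$ holes, relabeled $1,\dots,N$, such that $\rho_1$ is very small and
\begin{equation}\label{E: sparse}
Y_j+\rho_j^n\leq\eps^2\rho_i^{n+\sigma}\qquad\text{for } i<j\text{ and }\|u\|=1 .
\end{equation}
For $\tau\in\R^N$ let $\xi(t)=\sum_ip(t\tau_i)\xi_i$, $\tilde u=u^{\xi(t)}$, and let $\tilde\Omega$ be the image of $\Omega$. The terms linear in $t$ in the quadratic forms $E(\tilde u)$ and $\|\tilde u\|^2$ on $\E$, and in $|\tilde\Omega|$, depend linearly on $\tau$. Their vanishing amounts to $N-1$ conditions, so we may fix $\tau\neq0$ for which they all vanish.

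The supports of the fields may overlap. For $i<j$, the mixed term in the coefficient of $t^2$ in $E(\tilde u)$ or $\|\tilde u\|^2$ is an integral over the smaller ball. By \eqref{E: second} and \eqref{E: sparse} it is bounded by
\[
C|\tau_i\tau_j|Y_j\leq C\eps\big(\tau_j^2Y_j+\tau_i^2\rho_i^{n+\sigma}\big).
\]
The mixed terms in the volume obey the same bound with $\rho_j^n$ in place of $Y_j$. If $\eps$ and $\rho_1$ are small, \eqref{E: second} gives
\begin{gather*}
E(\tilde u)-E(u)+\lambda_k\big|1-\|\tilde u\|^2\big|\leq Ct^2\sum_i\tau_i^2\rho_i^{n+\sigma}+O(|t|^3),\\
|\tilde\Omega|-|\Omega|\leq-ct^2\sum_i\tau_i^2\rho_i^n+O(|t|^3).
\end{gather*}
Here $c$ and $C$ do not depend on the selected holes. Letting $t\to0$, Lemma \ref{L: compare} gives $c\leq C\rho_1^\sigma$. This is false if $\rho_1$ is small enough.
\end{proof}

Let $\Omega^*$ be the open set of points of $D$ having a neighborhood that is contained in $\Omega$ up to a null set. By Theorem \ref{T: density}, no point of $D\setminus\Omega^*$ is a density point of $\Omega$. Hence $\Omega=\Omega^*$ a.e., and from now on we replace $\Omega$ by $\Omega^*$. Theorems \ref{T: nondegeneracy} and \ref{T: density} then apply in all small balls centered on $\partial\Omega\cap K$.

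\section{Optimal Regularity and Almost Minimality}\label{S: regularity}

We can now bound $w$ from above by following the multipliers from one scale to the next.

\begin{theorem}\label{T: growth}
For $x\in\partial\Omega\cap K$ and small $r$ we have $c\leq b(x,r)\leq C$, and $B_r'(x)$ is $c$-mixed.
\end{theorem}

\begin{proof}
The lower bound on $b$ is Theorem \ref{T: nondegeneracy}. By \eqref{E: decay} there are $\theta$ and $\delta_1$ such that $|\Omega\cap B_r'(x)|\leq\delta_1r^n$ implies $b(x,\theta r)\leq b(x,r)/2$. Let $r_j=\theta^jr_0$ with $r_0$ small, and let $b_j=b(x,r_j)$. Call $j$ \emph{mixed} if $|\Omega\cap B'_{r_j}(x)|>\delta_1r_j^n$. By Theorem \ref{T: density} and Lemma \ref{L: multiplier}, each mixed $j$ has an $M$-multiplier $\Lambda_j$, with $M$ independent of $j$. We always have $b_{j+1}\leq Cb_j$, and $b_{j+1}\leq b_j/2$ if $j$ is not mixed. It therefore suffices to bound $\Lambda_j$.

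Let $j<j'$ be consecutive mixed indices. Then $\Lambda_{j'}\leq C4^{-(j'-j)}\Lambda_j$, so $\Lambda_{j'}\leq\Lambda_j$ if $j'-j$ exceeds a constant $J$. If $j'-j\leq J$, then $b_{j'}$ and $b_j$ are comparable. Both $\Lambda_j$ and $\Lambda_{j'}$ are then $M'$-multipliers for $B_{r_j}(x)$, with $M'$ uniform. Lemma \ref{L: unique} gives $\Lambda_{j'}\leq(1+Cr_j^{\sigma/2})\Lambda_j$. The product of these factors converges, and so $b\leq C$.

Finally, insert $c\leq b\leq C$ in \eqref{E: decay} with $\theta$ small. This gives $|\Omega\cap B_r'(x)|\geq cr^n$.
\end{proof}

Let $d$ be the distance to $\partial\Omega$. By \eqref{E: size}, and by the weak Harnack inequality in solid balls whose thin part lies in $\Omega$, we have near $\partial\Omega\cap K$
\begin{equation}\label{E: ds}
w\leq Cd^s,\qquad\text{and}\qquad w\geq cd^s\ \text{ on }\Omega .
\end{equation}

\begin{theorem}\label{T: almost}
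There are $\alpha=\alpha(n,s)>0$ and a function $\Lambda\in C^{0,\alpha}(\partial\Omega\cap K)$, with $c\leq\Lambda\leq C$, such that
\[
E(w,B)+\Lambda(x)V(w,B)\leq E(v,B)+\Lambda(x)V(v,B)+Cr^{n+\alpha}
\]
whenever $B=B_r(x)$, $x\in\partial\Omega\cap K$, $r$ is small, and $v-w\in H_0^1(a,B)$.
\end{theorem}

\begin{proof}
By Theorem \ref{T: growth}, each such ball has an $M$-multiplier $\Lambda(x,r)\in[c,C]$. If $|x-x'|\leq r$ and $r/2\leq r'\leq r$, then Lemma \ref{L: unique} in $B_{2r}(x)$ gives $|\Lambda(x,r)-\Lambda(x',r')|\leq Cr^{\sigma/2}$. So $\Lambda(x)=\lim_{r\to0}\Lambda(x,r)$ exists and is of class $C^{0,\sigma/2}$, and $|\Lambda(x,r)-\Lambda(x)|\leq Cr^{\sigma/2}$.

Let $e=E(v,B)-E(w,B)$, $\omega=V(v,B)-V(w,B)$ and $g=-e-\Lambda(x)\omega$. We may assume $g>0$, and then $E(v,B)$, $|\omega|$ and $g$ are $O(r^n)$. Define $R>r$ by $R^{n+\sigma/2}=r^n$, and let $\xi$ be the field associated with $\Lambda(x,R)$. Extend $v$ by $w$, and consider $v^{t\xi}$ with
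\[
tR^n=-\omega-\frac{g}{2\Lambda(x)},\qquad\text{so that } t=O(R^{\sigma/2}).
\]
The first variations of $v$ and $w$ along $\xi$ differ by $O(r^n)$. Hence
\begin{align*}
E(v^{t\xi},B_R(x))-E(w,B_R(x))&=-\frac g2+O(R^{n+\sigma}),\\
V(v^{t\xi},B_R(x))-V(w,B_R(x))&=-\frac g{2\Lambda(x)}+O(R^{n+\sigma}).
\end{align*}
Since $R^nm(x,R)^2\leq CR^{n+\sigma}$, Proposition \ref{P: pareto} gives $g\leq CR^{n+\sigma}=Cr^{n+\alpha}$, with $\alpha=n\sigma/(2n+\sigma)$.
\end{proof}

\section{Regularity of the Free Boundary}\label{S: boundary}

Let $J=E+V$. A \emph{half plane solution} is a minimizer of $J$ of the form $c\,(x\cdot e+\sqrt{(x\cdot e)^2+y^2})^s$ with $|e|=1$ and $c>0$. A free boundary point of a minimizer is \emph{flat} if some blow-up at that point is a half plane solution. A function $z$ is an \emph{almost minimizer} with constant $\kappa$ and exponent $\beta$ if
\[
J(z,B)\leq(1+\kappa r^\beta)J(v,B)
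\]
for every ball $B$ of radius $r$ in its domain and every $v$ with $v-z\in H_0^1(a,B)$. In this definition $B$ need not be centered on the thin space, and $v$ need not be even. We use the following two known results. For $s=1/2$ the first is due to De Silva and Savin \cite{DS}.

\begin{theorem}[\cite{AS}]\label{T: flat}
Let $z\geq0$ be an almost minimizer in $B_1$ with constant $\kappa$ and exponent $\beta$. Assume that $\|z\|_{C^{0,s}(B_1)}\leq M$ and that $0$ is a free boundary point. There is $\tau=\tau(n,s,\beta,M)>0$ such that, if $\kappa\leq\tau$ and $z$ is uniformly within $\tau$ of a half plane solution, then near $0$ the free boundary is a $C^{1,\alpha}$ graph, with $\alpha=\alpha(n,s,\beta)>0$.
\end{theorem}

\begin{theorem}[\cite{EKPSS}]\label{T: singular}
For a nonnegative local minimizer of $J$, the set of free boundary points that are not flat has Hausdorff dimension at most $n-n^*$, and is empty if $n<n^*$. Moreover $n^*\geq3$.
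\end{theorem}

To apply them we must remove the coefficient $\Lambda$ from Theorem \ref{T: almost}. This is done in Appendix \ref{A: coefficient}, where we prove the following.

\begin{proposition}\label{P: coefficient}
Let $x_0\in\partial\Omega\cap D$. There is a H\"older continuous function $q$, with $c\leq q\leq C$ and $q=\Lambda^{-1/2}$ on $\partial\Omega$ near $x_0$, such that the extension $z$ of the trace of $qw$ is an almost minimizer near $x_0$, with exponent $\beta=\beta(n,s)$. Moreover $z\in C^{0,s}$ near $x_0$, and $|z-q(x)w|\leq Cr^{s+\beta}$ in $B_r(x)$ for $x\in\partial\Omega$ near $x_0$.
\end{proposition}

\begin{proof}[Proof of Theorem I]
We have already shown that $\Omega$ is bounded and open, and (1) is contained in Theorem \ref{T: growth}. Any eigenfunction $u$ solves an equation with bounded right side and satisfies $|u|\leq Cw\leq Cd^s$. Interior estimates in balls of radius $d/2$ give (2).

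Let $\Sigma$ be the set of points of $\partial\Omega\cap D$ near which $\partial\Omega$ is not a $C^{1,\alpha}$ graph, with $\alpha$ from Theorem \ref{T: flat}. Near the other points, (1) shows that $\Omega$ lies on exactly one side of the graph. Let $x_0\in\Sigma$ and $r_i\to0$. By Proposition \ref{P: coefficient}, Lemma \ref{L: blowup} and Theorem \ref{T: growth}, a subsequence of $z_i(X)=r_i^{-s}z(x_0+r_iX)$ converges locally uniformly to a function $z_\infty$. Theorem \ref{T: almost} and the gluing used in Lemma \ref{L: blowup} show that $z_\infty$ is a local minimizer of $J$.

Let $\Sigma_i=(\Sigma-x_0)/r_i$, and suppose that $x_i\in\Sigma_i$ converge to $x$. By (1) and the $L^1$ convergence of the positivity sets, $x$ is a free boundary point of $z_\infty$. It cannot be flat. Otherwise Theorem \ref{T: flat} would apply to $z_i$, for large $i$, in a ball around $x_i$ of small fixed radius. Taking $x_i=0$ and using Theorem \ref{T: singular}, we see that $\Sigma=\emptyset$ if $n<n^*$.

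Now let $n\geq n^*$, and suppose that $\H^t(\Sigma)>0$ for some $t>n-n^*$. Choose $x_0$ and $r_i$ so that $\H^t_\infty(\Sigma_i\cap\overline{B_1'})\geq c>0$. Any open cover of the nonflat points of $z_\infty$ in $\overline{B'_1}$ covers $\Sigma_i\cap\overline{B'_1}$ for large $i$. So the nonflat points have positive $\H^t$ measure, which contradicts Theorem \ref{T: singular}.
\end{proof}

\appendix
\section{Proof of the Two Point Estimate}\label{A: twopoint}

We double the variables, following the method of Ishii and Lions \cite{IL}.

\begin{proof}[Proof of Lemma \ref{L: twopoint}]
\emph{Step 1: approximation.} Let $W_j=1/j+j\chi_{\R^n\setminus\Omega}$, and let $v_j$ minimize $E(\cdot,B_1)+\int_{B_1'}W_j(\cdot)^2$ with the boundary values of $v$. Then $-\sup v^-\leq v_j\leq\sup v^+$. Also $v_j\to v$ weakly in $H^1(a,B_1)$, and hence locally uniformly off the thin space. So it suffices to prove the estimate for $v_j$, which we rename $v$, with a constant independent of $j$.

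In $B_{4/5}$, $v$ is the sum of a smooth even function and the potential
\[
-c\int_{B'_{9/10}}|X-z|^{2s-n}W_j(z)v(z)\,dz .
\]
Therefore $v\in C^{0,\beta}(B_{3/4})$ for all $\beta<\min\{1,2s\}$. Moreover, if $v(x,0)\neq0$, then
\begin{equation}\label{E: hopf}
|v(x,y)|\geq|v(x,0)|+c\,y^{2s}\qquad\text{for small }y>0,
\end{equation}
with $c>0$ depending on $x$ and $j$.

\emph{Step 2: a barrier.} For distinct points $X_i=(x_i,y_i)$, $i=1,2$, with $y_i\geq0$, let $\rho=|x_1-x_2|$ and
\[
S=\rho^2+y_1^2+y_2^2,\quad P=S-2y_1y_2,\quad\bar P=S+2y_1y_2,\quad\omega=(y_1^2+y_2^2)/S .
\]
Note that $P=|X_1-X_2|^2$. Complete $e=(X_1-X_2)/\sqrt P$ to an orthonormal basis $e,e_1,\dots,e_n$. With the basis frozen at the given pair of points, define
\[
\A=(e\cdot\nabla_1-e\cdot\nabla_2)^2+\sum_{i=1}^n(e_i\cdot\nabla_1+e_i\cdot\nabla_2)^2+\frac a{y_1}\partial_{y_1}+\frac a{y_2}\partial_{y_2}.
\]
On functions of $X_1$ alone, or of $X_2$ alone, $\A$ acts as $\Delta+ay^{-1}\partial_y$. For $s\leq\gamma_0\leq1$ and $0<\eta<1$, let
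\[
\Psi_0=\frac{\gamma_0}2\log(P\bar P),\qquad\Psi=\Psi_0-\eta\omega .
\]
We claim that, for suitable $\eta$ and $\gamma_0\in(s,\min\{1,2s\})$,
\begin{equation}\label{E: barrier}
\A\Psi+|\nabla\Psi|^2\leq-c/P,
\end{equation}
where $\nabla$ is the gradient in both variables.

The second order part of $\A$ gives $-8/P$ on $\log P$. On $\log\bar P$ it gives
\[
\frac{4\rho^2}{P}\Big(\frac2{\bar P}-\frac{4\rho^2}{\bar P^2}\Big)+\frac{4\rho^2}{P}\Big(\frac2{\bar P}-\frac{4(y_1+y_2)^2}{\bar P^2}\Big)=0 .
\]
The first order part gives $8a\rho^2/(P\bar P)$ on $\log(P\bar P)$. Also $|\nabla\Psi_0|^2=4\gamma_0^2(S+\rho^2)/(P\bar P)$. We now use $\rho^2=(1-\omega)S$, $S\leq\bar P\leq2S$ and $\gamma_0+a\geq1-s$ to obtain
\[
P\big(\A\Psi_0+|\nabla\Psi_0|^2\big)=\frac{4\gamma_0}{\bar P}\big(\gamma_0S+(\gamma_0+a)\rho^2-\bar P\big)\leq8(\gamma_0-s)-2s(1-s)\omega .
\]

The function $\omega$ is homogeneous of degree zero, and is a smooth function of $x_1-x_2$, $y_1^2$ and $y_2^2$. Hence $P\A\omega$ is bounded, and it is smooth where $\omega\leq1/4$. It equals $4(1+a)$ where $y_1=y_2=0$. It follows that $P\A\omega\geq4(1+a)-C\sqrt\omega$ everywhere. In addition $P|\nabla\omega|^2\leq C\omega$ and $P|\nabla\Psi_0|^2\leq C$. Therefore
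\begin{align*}
P\big(\A\Psi+|\nabla\Psi|^2\big)&\leq8(\gamma_0-s)-2s(1-s)\omega-4(1+a)\eta+C\eta\sqrt\omega+C\eta^2\\
&\leq8(\gamma_0-s)-4(1+a)\eta+C\eta^2 .
\end{align*}
Choosing first $\eta$ and then $\gamma_0-s$ small, we obtain \eqref{E: barrier}.

\emph{Step 3: the maximum principle.} Let $\zeta(X)=(\frac12-|X|^2)_+^2$, and consider
\[
F=v^+(X_1)\,v^-(X_2)\,e^{-\tilde\Psi},\qquad\tilde\Psi=\Psi-\log\zeta(X_1)-\log\zeta(X_2).
\]
We may assume $F\not\equiv0$. We have $e^\Psi\geq cP^{\gamma_0}$, and $v^+(X_1)v^-(X_2)=O(P^\beta)$ for some $\beta>\gamma_0$ by Step 1. So $F$ attains a positive maximum at a pair of distinct points. Since $\tilde\Psi$ is smooth and even in $y_i$ near $y_i=0$, \eqref{E: hopf} shows that $y_1,y_2>0$ at this pair.

Off the thin space, $(\Delta+ay^{-1}\partial_y)\log|v|=-|\nabla\log|v||^2$. At the maximum $\nabla\log F=0$ and $\A\log F\leq0$. With $\delta=\min_i(\frac12-|X_i|^2)$, this gives
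\[
0\leq\A\tilde\Psi+|\nabla\tilde\Psi|^2\leq-\frac cP+\frac C{\delta\sqrt P}+\frac C{\delta^2}.
\]
Thus $\delta^2\leq CP$, and $e^{-\tilde\Psi}\leq C\delta^2P^{-\gamma_0}\leq C$ at the maximum. Hence $F\leq C\sup v^+\sup v^-$ everywhere. Since $e^{\tilde\Psi}\leq Cr^{2\gamma_0}$ for $X_1,X_2\in B_r$ with $r\leq1/2$, the lemma follows.
\end{proof}

\section{Proof of Almost Minimality with Constant Coefficient}\label{A: coefficient}

\begin{proof}[Proof of Proposition \ref{P: coefficient}]
We may assume that the exponent in Theorem \ref{T: almost} satisfies $\alpha<\min\{s,1-s\}$. Let $\Gamma$ be a compact neighborhood of $x_0$ in $\partial\Omega\cap D$, and let $d$ now denote the distance to $\Gamma$. Let $q$ be an even Whitney extension of $\Lambda^{-1/2}$ from $\Gamma$ to $\R^{n+1}$. Thus $c\leq q\leq C$, $q\in C^{0,\alpha}$, and $|D^jq|\leq Cd^{\alpha-j}$ for $j=1,2$. All balls below are small and close to $x_0$.

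\emph{Step 1: comparison of $z$ and $w$.} Let $x\in\Gamma$, $\psi=z-q(x)w$ and $\psi_0=(q-q(x))w$. These two functions have the same trace, and by \eqref{E: ds} it is bounded by $C|\cdot-x|^{s+\alpha}$. Since $s+\alpha<2s$, the Poisson formula gives $|\psi|\leq CR^{s+\alpha}$ in $B_{R}(x)$. Using $d\geq|y|$ we find
\[
E(\psi_0,B_{R}(x))\leq CR^{n+2\alpha}+C\int_{B_{R}(x)}|y|^{2\alpha-1}dX\leq CR^{n+2\alpha}.
\]
Testing the equation for $\psi$ with a cutoff times $\psi-\psi_0$, we get $E(\psi,B_R(x))\leq CR^{n+2\alpha}$. In particular $E(z,B_R(x))\leq CR^n$.

Suppose that $B'_{d(x')}(x')\subset\Omega$. In $B'_{d/2}(x')$, where $d=d(x')$, we have $|\nabla w|\leq Cd^{s-1}$ and
\begin{equation}\label{E: rhs}
|(-\Delta)^sz|\leq C+C\Big|\,\mathrm{p.v.}\!\int\frac{(q(\cdot)-q(t))\,w(t)}{|\cdot-t|^{n+2s}}\,dt\Big|\leq Cd^{\alpha-s}.
\end{equation}
The last bound follows by splitting the integral at distance $d/4$. From $z\leq Cd^s$, \eqref{E: rhs} and interior estimates we obtain $z\in C^{0,s}$ near $x_0$.

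Now let $x\in\Gamma$, and let $\phi\in H_0^1(a,B_R(x))$ be even with $E(\phi)\leq CR^n$. Let $\zeta$ vanish in $B_R(x)$ and equal one outside $B_{2R}(x)$. Then $z+\phi-\zeta\psi$ is a competitor for $q(x)w$ in $B_{2R}(x)$. Theorem \ref{T: almost} and the bounds on $\psi$ give
\begin{equation}\label{E: centered}
J(z,B_{2R}(x))\leq J(z+\phi,B_{2R}(x))+CR^{n+\alpha}.
\end{equation}

\emph{Step 2: arbitrary balls.} Let $B$ be any ball of radius $r$, let $\phi\in H_0^1(a,B)$, and put
\[
G=J(z,B)-J(z+\phi,B)=-2\langle z,\phi\rangle-E(\phi)+V(z,B)-V(z+\phi,B).
\]
It suffices to prove $G\leq Cr^\beta J(z,B)$, so we assume $G>0$. Since $z$ is $a$-harmonic off the thin space, $\langle z,\phi\rangle$ depends only on the trace of $\phi$. In the last expression for $G$ we may therefore replace $\phi$ by the extension of its trace, which does not decrease $G$. In particular $B'$ is not empty, and we write $B'=B'_\rho(x)$ and $d=d(x)$. Let $c_1$ be a small constant. There are three cases.

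\emph{Case 1: $\rho<c_1d$ and $B'\cap\Omega=\emptyset$.} Here $|(-\Delta)^sz|\leq Cd^{-s}$ in $B'$. Let $S$ be the measure of $\{\phi\neq0\}\cap B'$. By \eqref{E: sobolev},
\[
G\leq Cd^{-2s}S^{1+2s/n}-S\leq(Cc_1^{2s}-1)S\leq0 ,
\]
so this case does not occur.

\emph{Case 2: $\rho<c_1d$ and $B'\subset\Omega$.} Let $S$ be the measure of $\{z+\phi=0\}\cap B'$. By \eqref{E: ds} and the Sobolev inequality, $E(\phi)\geq cd^{2s}S^{1-2s/n}\geq2S$. Then \eqref{E: rhs} and \eqref{E: sobolev} give
\[
G\leq Cd^{\alpha-s}\rho^{n/2+s}E(\phi)^{1/2}-\tfrac12E(\phi)\leq C\rho^{n+2\alpha}.
\]
This suffices, since $J(z,B)\geq|B'|$.

\emph{Case 3: $\rho\geq c_1d$.} We first show $J(z,B)\geq c\rho^n$. This is clear if $z>0$ on half of $B'$. Otherwise, note that $B$ contains the upper or the lower half of $B_\rho(x)$. By Theorem \ref{T: growth}, $z\geq c\rho^s$ in $B_\rho(x)\cap\{|y|>\rho/2\}$, and the Poincar\'e inequality gives the bound.

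Next, $B'\subset B'_{C\rho}(\bar x)$ for some $\bar x\in\Gamma$. Cutting off $\phi$ at scale $\rho$ and using Hardy's inequality, we get $|\langle z,\phi\rangle|\leq C\rho^{n/2}E(\phi)^{1/2}$. As $G>0$, this gives $E(\phi)\leq C\rho^n$, and so $\int|\phi|\leq C\rho^{n+s}$. Define $R$ by $R^{n+\alpha/2}=\rho^n$, and let $\zeta$ be a cutoff equal to one in $B_{R/2}(\bar x)$ and supported in $B_R(\bar x)$. On the support of $\nabla\zeta$ the Poisson formula gives $|\phi|\leq C\rho^{n+s}R^{-n}$. Since $\zeta\phi$ and $\zeta^2\phi$ have the same trace as $\phi$,
\[
E(\zeta\phi)=E(\phi)+\int|\nabla\zeta|^2\phi^2d\mu\leq E(\phi)+C\rho^n(\rho/R)^{n+2s}.
\]
Applying \eqref{E: centered} to $\zeta\phi$, we obtain $G\leq C\rho^nR^{\alpha/2}$. This proves the proposition with $\beta=n\alpha/(2n+\alpha)$.
\end{proof}

\end{document}
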